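\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\vp}{\boldsymbol{\psi}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Neu}{\mathrm{Neu}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\title{Spectral determinants of Schr\"odinger operators on metric graphs: the regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The formula of Harrison, Kirsten and Texier for the zeta-regularized determinant on a metric graph is extended to rough potentials. Writing $V=W''+W'^2$, we prove it whenever $W\in H^\alpha$ for some $\alpha>1/2$. This includes every complex potential in $H^{-1}$, and the matching conditions need be neither local nor self-adjoint. For real $W$ the regularity condition is also necessary, provided the zeta function has its usual value at $0$ and no singularity on $[0,1/2]$ other than the Weyl pole. The class of matching conditions cannot be enlarged either. Below the threshold we find, for all real H\"older continuous $W$, when the zeta function continues holomorphically to the origin and what the determinant is. For Brownian $W$ the formula acquires an explicit extra factor.
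\end{abstract}

\section{Introduction}
The spectral determinant of a quantum graph encodes the whole spectrum in the determinant of a finite matrix, which makes it a useful tool in mesoscopic physics and spectral geometry \cite{ACDMT,D,F,T}. We study it for the operator $-\triangle+V(x)$ on a graph with $B$ bonds $[0,L_b]$, total length $\cL$, and matching conditions given by $2B\times2B$ matrices $\A,\B$. If $E_j$ are the eigenvalues, repeated according to algebraic multiplicity, and $-\gamma$ is not one of them, then
\begin{equation}
 \zeta(s,\gamma)=\sum_j(\gamma+E_j)^{-s},\qquad S(\gamma)=\exp\big(-\zeta'(0,\gamma)\big).
\end{equation}
Arguments are taken in $(-\pi,\pi]$. We call $\zeta$ \emph{regular} if
\begin{equation}\label{eq:weyl}
 \zeta(s,\gamma)-\frac{\cL}{\pi(2s-1)}
\end{equation}
continues holomorphically from $\re s>1/2$ to a neighborhood of the segment $[0,1/2]$. The subtracted term is the pole that corresponds to Weyl's law.

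Desbois \cite{D} found the dependence of $S$ on $\gamma$, and Texier \cite{T} conjectured its normalization. For smooth real potentials and local self-adjoint conditions, Harrison, Kirsten and Texier \cite{HKT} proved that $S(\gamma)=F(\gamma)/c_N$, where
\begin{equation}\label{eq:F}
 F(\gamma)=\Big(\prod_{b=1}^B2u_b(L_b;\gamma)\Big)\det\big(\A+\B M(\gamma)\big).
\end{equation}
Here $u_b$ solves an initial value problem on the bond $b$, $M$ is the Dirichlet-to-Neumann matrix, and $c_N$ is the leading coefficient of $\det(\A+\B M(t^2))$ as $t\to\infty$.

More is known on an interval. Lesch and Tolksdorf \cite{LT} treated smooth systems with general elliptic boundary conditions, and showed that the normalization does not depend on the potential. Integrable potentials, and Sturm--Liouville operators that transform into them, are the setting of \cite{GK,ACF,FGKS}. Stronger singularities have been allowed at finitely many points \cite{LV,FS}. Our aim is to find exactly how much regularity the formula requires along the bonds.

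To this end we write the operator in the supersymmetric form
\begin{equation}\label{eq:tau}
 \tau=-\ue^{-W}\frac{\ud}{\ud x}\,\ue^{2W}\frac{\ud}{\ud x}\,\ue^{-W},\qquad \ue^{\pm2W}\in L^1,
\end{equation}
so that formally $V=W''+W'^2$. Up to a constant shift, every regular Sturm--Liouville operator is equivalent to one of this form. Integrable potentials correspond to $W''\in L^1$, and potentials in $H^{-1}$ to $W\in H^1$. For the matching conditions, let $n$ be the total degree of the polynomial
\begin{equation}
 \Pi(z_1,\dots,z_{2B})=\det\big(\A+\B\diag(z_1,\dots,z_{2B})\big).
\end{equation}
We call $(\A,\B)$ \emph{admissible} if $\Pi\not\equiv0$ and $\det(\A-t\B)$ also has degree $n$. Its leading coefficient is then denoted by $c$. All self-adjoint conditions are admissible, with $n=\rk\B$.

\begin{theorem}\label{thm:main}
Let $(\A,\B)$ be admissible, and let $W_b\in H^\alpha(0,L_b)$ be complex valued, with $1/2<\alpha\le1$. For every $\gamma\in\mathbb C$ with $F(\gamma)\ne0$, the function \eqref{eq:weyl} continues holomorphically to $\re s>1/4-\alpha/2$, and
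\begin{equation}\label{eq:main}
 \zeta(0,\gamma)=\frac{n-B}{2},\qquad S(\gamma)=\frac{F(\gamma)}{c}.
\end{equation}
No larger half-plane is valid for all such operators.
\end{theorem}

Both hypotheses are sharp. We denote by $\Dir$ and $\Neu$ the conditions $(\A,\B)=(I,0)$ and $(0,I)$. Both have $c=1$, and the values of $\zeta(0,\gamma)$ in \eqref{eq:main} are $-B/2$ and $B/2$.

\begin{theorem}\label{thm:sharp}
(a) Let the $W_b$ be real, with $\ue^{\pm2W_b}\in L^1$, and let $\gamma>0$. If $\zeta_\Dir$ and $\zeta_\Neu$ are regular and $\zeta_\Dir(0,\gamma)+\zeta_\Neu(0,\gamma)=0$, then
\[
 S_\Dir(\gamma)\,S_\Neu(\gamma)\le F_\Dir(\gamma)\,F_\Neu(\gamma).
\]
Equality holds if and only if every $W_b$ agrees almost everywhere with a function in $H^\alpha$ for some $\alpha>1/2$.

(b) Suppose that $\Pi\not\equiv0$ and $(\A,\B)$ is not admissible. Then there are $\alpha>1/2$ and real $W_b\in H^\alpha$ such that $F\not\equiv0$ and, for every real $\gamma$ with $F(\gamma)\neq0$, $\zeta(s,\gamma)$ has no meromorphic continuation to $s=0$.
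\end{theorem}

Thus, for real $W$, regularity of $\zeta$ together with \eqref{eq:main} for just two matching conditions forces the hypothesis of Theorem \ref{thm:main}. Below the threshold the determinant is governed by the Dirichlet series
\begin{equation}\label{eq:Z}
 Z(s)=\sum_{b=1}^B\sum_{m=1}^\infty\widehat W_{b,m}^{\,2}\,k_{b,m}^{1-2s},\qquad
 \widehat W_{b,m}=\sqrt{\frac2{L_b}}\int_0^{L_b}W_b(x)\cos(k_{b,m}x)\,\ud x,
\end{equation}
where $k_{b,m}=m\pi/L_b$.

\begin{theorem}\label{thm:anomaly}
Let $(\A,\B)$ be admissible, let the $W_b$ be real and continuous, and let $F(\gamma)\neq0$.

(a) If $\zeta$ is regular and $\zeta(0,\gamma)=(n-B)/2$, then $Z(s)$ converges for $s>0$, the limit $\kappa=\pi\lim_{s\downarrow0}sZ(s)$ exists, and $S(\gamma)=\ue^{-\kappa}F(\gamma)/c$.

(b) Let the $W_b$ be H\"older continuous. Then $\zeta$ is regular if and only if $Z(s)$ converges for $s>0$ and $s^2Z(s)$ continues holomorphically to $s=0$. In that case, with $Z(s)=Z_2s^{-2}+Z_1s^{-1}+O(1)$,
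\[
 \zeta(0,\gamma)=\frac{n-B}2+\pi Z_2,\qquad S(\gamma)=\ue^{-\pi(Z_1+Z_2\log4)}\,\frac{F(\gamma)}c.
\]
\end{theorem}

The proofs isolate a part of $\log F(t^2)$ that is nonnegative for real $W$ and measures the oscillation of $W$ on the scale $1/t$. Quantities of this kind were used to control Sobolev norms by Killip, Vi\c{s}an and Zhang \cite{KVZ} and by Bessonov and Denisov \cite{BD}. Smith and Zworski \cite{SZ} characterized the Sobolev regularity of bounded real potentials through the heat trace, which is a precedent for Theorem \ref{thm:sharp}(a).

Section \ref{sec:model} describes the operators. Section \ref{sec:wire} develops the method on a single interval, and Section \ref{sec:secular} shows that $F=0$ is a secular equation. In Section \ref{sec:zeta} the zeta function is continued analytically. Section \ref{sec:det} contains the proofs of the theorems, followed by examples. The large $t$ asymptotics on a bond are derived in the Appendix.

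\section{Graph model}\label{sec:model}
We label the ends $x=0$ and $x=L_b$ of a bond by $b$ and $\bar b$. Each bond carries a measurable function $W_b:[0,L_b]\to\mathbb C$ with $\ue^{\pm2W_b}\in L^1$, and we put $W_{\bar b}(x)=W_b(L_b-x)$. For a function $\psi$ on a bond set
\begin{equation}
 y_1=\ue^{-W}\psi,\qquad y_2=\ue^{2W}y_1',\qquad\psi^{[1]}=\ue^{-W}y_2,\qquad\tau\psi=-\ue^{-W}y_2'.
\end{equation}
For smooth $W$ the quasi-derivative $\psi^{[1]}$ equals $\psi'-W'\psi$. The operator acts in $\bigoplus_bL^2(0,L_b)$. Its domain consists of those $\psi$ for which $y_1,y_2$ are absolutely continuous on each bond, $\tau\psi\in L^2$, and
\begin{equation}\label{eq:match}
 \A\vp+\B\hat\vp=0,\qquad\vp=\big(\psi_b(0);\psi_b(L_b)\big),\qquad\hat\vp=\big(\psi_b^{[1]}(0);-\psi_b^{[1]}(L_b)\big).
\end{equation}
We omit vector potentials. A gauge transformation removes them and multiplies $\A$ and $\B$ on the right by the same diagonal unitary matrix, which does not affect admissibility.

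We use three standard facts about Sobolev spaces on an interval, with $0<\alpha\le1$. First, $W\in H^\alpha$ if and only if $\sum_m k_m^{2\alpha}|\widehat W_m|^2<\infty$. Second, $H^\alpha\subset C^{\alpha-1/2}$ for $\alpha>1/2$, and we then always take the continuous representative. Third, the H\"older space $C^\beta$ is contained in $H^\alpha$ for $\alpha<\beta$.

\paragraph{Self-adjoint matching conditions.}
These are the pairs with $\rk(\A,\B)=2B$ and $\A\B^\dagger=\B\A^\dagger$ \cite{KS}. After multiplying both matrices on the left by an invertible matrix, we have $\A=\binom{\A_1}{\A_2}$ and $\B=\binom{\B_1}{0}$, where $\B_1$ has $\rk\B$ independent rows. The rows of $\A_2$ are independent, and $\A_2\B_1^\dagger=0$. Hence the coefficient of $t^{\rk\B}$ in $\det(\A-t\B)$, which is $\det\binom{-\B_1}{\A_2}$, is not zero. Expansion by columns gives $\deg\Pi\le\rk\B$, so the pair is admissible and $n=\rk\B$.

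\paragraph{Distributional potentials.}
Let $V=U'$ with complex $U\in L^2$. This includes finite measures and white noise. As in \cite{SS}, $-\psi''+V\psi$ means $-(\psi'-U\psi)'-U\psi'$. Take two independent zero energy solutions $\psi_1,\psi_2$. They have no common zero, and the locally absolutely continuous curve $\psi_1/\psi_2$ has zero area. So some combination $\psi_1-z\psi_2$ vanishes nowhere, and it equals $\ue^W$ with $W\in H^1$. Then $W'-U$ is absolutely continuous with derivative $-W'^2$, and substitution shows that the differential expression is \eqref{eq:tau}. This is the Miura representation, cf.\ \cite{KPST}.

Matching conditions written with $\psi'-U\psi$, or with $\psi'$ when $V\in L^1$, take the form \eqref{eq:match} once $\A$ is replaced by $\A+\B D$ with $D$ constant and diagonal. This translates the argument of $\Pi$ and leaves admissibility, $n$, $c$ and $F$ unchanged. Theorem \ref{thm:main} therefore holds with either convention.

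\paragraph{Sturm--Liouville operators.}
Consider $r^{-1}(-(pf')'+qf)$ with $p,r>0$ and real $1/p,q,r\in L^1$. At a sufficiently low energy $E$ there is a strictly positive solution $f_0$. The substitutions
\[
 x=\int\sqrt{r/p},\qquad\psi=(pr)^{1/4}f,\qquad\ue^W=(pr)^{1/4}f_0
\]
turn the expression into $\tau+E$. If either $W$ or $\log(pr)$ is bounded, then both are, and $\log f_0$ is a Lipschitz function of $x$. The threshold condition therefore says that $\log(pr)$, as a function of $x$, lies in $H^\alpha$ for some $\alpha>1/2$. For comparison, \cite{GK,FGKS} assume that $pr$ and $(pr)'/r$ are absolutely continuous.

\section{Dirichlet and Neumann conditions on a finite interval}\label{sec:wire}
\subsection{A Riccati equation}
On $[0,L]$ the equation $(\tau+t^2)\psi=0$ is the system
\begin{equation}\label{eq:system}
 y_1'=\ue^{-2W}y_2,\qquad y_2'=t^2\ue^{2W}y_1.
\end{equation}
Let $T(t)$ be the matrix that maps $(\psi,\psi^{[1]}/t)$ at $0$ to its value at $L$. Then $\det T=1$, and Gronwall's inequality for $(y_1,y_2/t)$ gives $\|T(t)\|\le C\ue^{C|t|}$. Let $u(x;t^2)$ be the solution with $u(0)=0$ and $u^{[1]}(0)=1$, so that $u(L;t^2)=T_{12}/t$.

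Suppose that $w$ is absolutely continuous and
\begin{equation}\label{eq:riccati}
 w'=t\sinh2\xi,\qquad\xi=W-w.
\end{equation}
Put $\phi(x)=t\int_0^x\cosh2\xi$. Since $\phi'\pm w'=t\ue^{\pm2\xi}$, the pair $y_1=\ue^{\phi-w}$, $y_2=t\ue^{\phi+w}$ solves \eqref{eq:system}. For this solution
\begin{equation}\label{eq:psi}
 \psi=\ue^{\phi+\xi},\qquad\psi^{[1]}=t\ue^{\phi-\xi},\qquad\phi(L)=tL+2t\int_0^L\sinh^2\xi\,\ud x.
\end{equation}

\subsection{Positivity and Sobolev regularity}
The zeros of $T_{12}$ and $T_{21}$ give the Dirichlet and Neumann spectra. Their product detects the regularity of $W$.

\begin{lemma}\label{lem:wire}
Let $W$ be real. For $t>0$,
\[
 T_{12}T_{21}=\sinh^2\big(tL+\Lambda(t)\big)
\]
with a continuous function $\Lambda\ge0$. If $\int_1^\infty\Lambda(t)t^{\delta-1}\ud t<\infty$ for some $0<\delta<1$, then $W$ agrees almost everywhere with a function that lies in $H^\alpha$ for all $\alpha<(1+\delta)/2$.
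\end{lemma}

\begin{proof}
The coefficients in \eqref{eq:system} are positive. So the entries of $T$ are positive, and solutions with positive initial data stay positive. For such a solution $w=\frac12\log(y_2/(ty_1))$ satisfies \eqref{eq:riccati}, and $\xi(0)$ can be any real number. By \eqref{eq:psi},
\[
 \ue^{2\phi(L)}=\big(T_{11}\ue^{\xi(0)}+T_{12}\ue^{-\xi(0)}\big)\big(T_{21}\ue^{\xi(0)}+T_{22}\ue^{-\xi(0)}\big).
\]
Choose $\ue^{4\xi(0)}=T_{12}T_{22}/(T_{11}T_{21})$. The right side becomes $(\sqrt{T_{11}T_{22}}+\sqrt{T_{12}T_{21}})^2$. As $\det T=1$, this gives $T_{12}T_{21}=\sinh^2\phi(L)$. The first claim follows with $\Lambda=2t\int_0^L\sinh^2\xi$, which is continuous because $T$ is.

For this solution $\|\xi\|_2^2\le\Lambda/(2t)$ and
\[
 |w'|\le2t|\sinh\xi|+2t\sinh^2\xi.
\]
The first term has $L^2$ norm $\sqrt{2t\Lambda}$, and the second has $L^1$ norm $\Lambda$. Since $W=\xi+w$, Young's convolution inequality yields
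\[
 \|W(\cdot+h)-W\|_{L^2(0,L-h)}\le\sqrt{2\Lambda/t}+h\sqrt{2t\Lambda}+\sqrt h\,\Lambda.
\]
For $0<h<\min(1,L)$, the hypothesis provides $t\in[1/h,2/h]$ with $\Lambda(t)\le Ch^\delta$. The left side is therefore $O(h^{(1+\delta)/2})$. So the squared Gagliardo seminorm $\int_0^Lh^{-1-2\alpha}\|W(\cdot+h)-W\|^2\,\ud h$ is finite for $\alpha<(1+\delta)/2$.
\end{proof}

\section{Secular equation with general matching conditions}\label{sec:secular}
The matrix $M(\gamma)$ is defined by $\hat\vp=M(\gamma)\vp$ for solutions of $(\tau+\gamma)\psi=0$. It couples only the two ends of each bond, through the block
\begin{equation}\label{eq:M}
 \frac{1}{u_b(L_b;t^2)}\begin{pmatrix}-T_{b,11}&1\\1&-T_{b,22}\end{pmatrix},\qquad\gamma=t^2.
\end{equation}
In particular,
\begin{equation}\label{eq:DN}
 F_\Dir(t^2)=\prod_b\frac{2T_{b,12}}t,\qquad F_\Neu(t^2)=\prod_b2t\,T_{b,21}.
\end{equation}
The next fact is classical for smooth coefficients, and the usual argument applies here.

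\begin{lemma}\label{lem:secular}
$F$ is entire of order at most $1/2$. If $F\not\equiv0$, its order of vanishing at $\gamma_0$ is the algebraic multiplicity of $-\gamma_0$ as an eigenvalue.
\end{lemma}

\begin{proof}
Let $Y(\gamma)\mathbf x$ be the solution with initial data $\mathbf x=(\psi_b(0);\psi_b^{[1]}(0))\in\mathbb C^{2B}$. Then $\vp=X\mathbf x$ and $\hat\vp=MX\mathbf x$, where $X$ and $MX$ are entire. The matrix $X$ is block triangular, with $\det X=\prod_bu_b(L_b;\gamma)$. Thus $F=2^B\det N$ with $N=(\A+\B M)X$, and the bound on $T$ gives the order.

For a $\mathbb C^{2B}$-valued polynomial $\mathbf p$ in $(\gamma-\gamma_0)^{-1}$ without constant term, put $\psi_{\mathbf p}=\Res_{\gamma_0}Y\mathbf p$. Then
\[
 (\tau+\gamma_0)^j\psi_{\mathbf p}=\Res_{\gamma_0}(\gamma_0-\gamma)^jY\mathbf p,
\]
and the initial data of these functions are the coefficients of $\mathbf p$, up to sign. So $\mathbf p\mapsto\psi_{\mathbf p}$ is injective. By counting dimensions, it maps the polynomials of degree at most $d$ onto all solutions of $(\tau+\gamma_0)^d\psi=0$. The function $\psi_{\mathbf p}$ is a generalized eigenfunction exactly when every $(\tau+\gamma_0)^j\psi_{\mathbf p}$ satisfies \eqref{eq:match}, that is, when $N\mathbf p$ is holomorphic at $\gamma_0$. By the local Smith form of $N$, the dimension of the space of such $\mathbf p$ is the order of $\det N$ at $\gamma_0$.
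\end{proof}

\section{Zeta function with general matching conditions}\label{sec:zeta}
\subsection{Integral representation}
For a function $R$ on $[t_0,\infty)$, where $t_0\ge1$, write $\widetilde R(s)=\int_{t_0}^\infty R(t)t^{-2s-1}\ud t$. The following is a version of the standard representation of $\zeta$ \cite{V,HKT} that assumes no asymptotic expansion.

\begin{lemma}\label{lem:mellin}
Suppose that
\begin{equation}\label{eq:R}
 F(t^2)=c_0\,t^\nu\exp\big(\cL t+R(t)\big),\qquad t\ge t_0,
\end{equation}
with $c_0\ne0$, $\nu\in\mathbb R$ and $R$ continuous. Let $F(\gamma)\ne0$. Assume that $\gamma$ is real, or that $\re E_j>0$ for all but finitely many $j$. Then for $\re s>1/2$ the integral $\widetilde R(s)$ converges absolutely and
\begin{equation}\label{eq:mellin}
 \zeta(s,\gamma)=\frac{2s\sin\pi s}{\pi}\,\widetilde R(s)+\zeta_0(s).
\end{equation}
Here $\zeta_0(s)-\cL/(\pi(2s-1))$ is holomorphic for $\re s>-1/2$, and
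\[
 \zeta_0(0)=\nu/2,\qquad\exp(-\zeta_0'(0))=F(\gamma)/c_0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:R}, the set $J$ of indices with $E_j\in(-\infty,0]$ is finite. Lemma \ref{lem:secular} and Hadamard's theorem give
\[
 F(\gamma)=c_1\prod_{j\in J}(\gamma+E_j)\prod_{j\notin J}(1+\gamma/E_j),
\]
and $\sum_{j\notin J}|E_j|^{-s}<\infty$ for $s>1/2$. The function $G(t)=\sum_{j\notin J}\log(1+t^2/E_j)$ is continuous on $[0,\infty)$ and is $O(t^2)$ at $0$. For $|\arg E|<\pi$ and $0<\re s<1$,
\[
 E^{-s}=\frac{2s\sin\pi s}\pi\int_0^\infty\log(1+t^2/E)\,t^{-2s-1}\ud t.
\]
Now $|\log(1+z)|$ is at most $2|z|$ for $|z|\le1/2$, and at most $\pi+\log(1+|z|)+\big|\log|1-|z||\big|$ in general. Hence the integral of the modulus is $O(|E|^{-\re s})$, uniformly in $\arg E$. We may therefore sum to get
\begin{equation}\label{eq:G}
 \sum_{j\notin J}E_j^{-s}=\frac{2s\sin\pi s}\pi\int_0^\infty G(t)\,t^{-2s-1}\ud t,\qquad\tfrac12<\re s<1,
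\end{equation}
with an absolutely convergent integral.

For $t\ge t_0$ we have $G(t)=\cL t+(\nu-2|J|)\log t+a+R(t)+O(t^{-2})$, where $a$ is a constant with $\ue^a=c_0/c_1$. The integral in \eqref{eq:G} is thus
\[
 \widetilde R(s)+\frac{\cL}{2s-1}+\frac{\nu-2|J|}{4s^2}+\frac a{2s}
\]
plus a function holomorphic for $|\re s|<1$. Near $s=0$, the terms other than $\widetilde R$ contribute $\nu/2-|J|+as+O(s^2)$ to \eqref{eq:G}.

It remains to add
\[
 \sum_{j\in J}(\gamma+E_j)^{-s}+\sum_{j\notin J}\big[(\gamma+E_j)^{-s}-E_j^{-s}\big].
\]
By assumption, the segment from $E_j$ to $E_j+\gamma$ avoids $(-\infty,0]$ for all but finitely many $j$. So the bracket is $O(|E_j|^{-\re s-1})$, and the sum is holomorphic for $\re s>-1/2$. Its value at $0$ is $|J|$, and the exponential of minus its derivative there is $F(\gamma)/c_1$. Adding the two contributions proves the lemma.
\end{proof}

We shall use Landau's theorem \cite[Ch.~II, \S5]{W}: if $\int t^{-2s}\ud\mu(t)$, with $\mu$ a positive measure on $[1,\infty)$, has a finite abscissa of convergence, then the function it defines is singular at that real point.

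\begin{lemma}\label{lem:landau}
In Lemma \ref{lem:mellin} let $R=\Lambda+\varrho$, where $\Lambda\ge0$ is continuous and $\varrho(t)\to0$. Suppose that $\zeta$ is regular and $\zeta(0,\gamma)=\nu/2$. Then $\widetilde\Lambda(s)$ converges for $s>0$, the limit $\kappa=\lim_{s\downarrow0}2s\widetilde\Lambda(s)\ge0$ exists, and $S(\gamma)=\ue^{-\kappa}F(\gamma)/c_0$. If moreover $\kappa=0$ and $\varrho$ decays exponentially, then $\widetilde\Lambda(s)$ converges for some $s<0$.
\end{lemma}

\begin{proof}
The function $\widetilde\varrho$ is holomorphic for $\re s>0$, and $s\widetilde\varrho(s)\to0$ as $s\downarrow0$. By \eqref{eq:mellin}, $\widetilde\Lambda$ continues holomorphically along $(0,1/2]$, so Landau's theorem gives convergence for $s>0$. Since $\zeta(0,\gamma)=\zeta_0(0)$, the function $2s\widetilde R(s)$ is holomorphic at $0$, with value $\zeta'(0,\gamma)-\zeta_0'(0)$. This value is $\kappa$, which gives the formula for $S$. Under the additional assumptions $\widetilde R$ and $\widetilde\varrho$ are both holomorphic at $0$. Hence so is $\widetilde\Lambda$, and Landau's theorem applies again.
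\end{proof}

\subsection{Large $t$ asymptotics of $F(t^2)$}
Let the $W_b$ be continuous, and extend each to an even $2L_b$-periodic function. Let $\omega$ be the largest of their moduli of continuity, and put $\varepsilon=\omega(1/|t|)+1/|t|$. For each of the $2B$ ends $a$ define
\[
 \mu_a(t)=4t\int_0^\infty\ue^{-2tx}\big(W_a(x)-W_a(0)\big)\ud x.
\]
For $t>0$ let
\[
 K_0(t)=\sum_{b,m}\frac{2t\,k_{b,m}^2}{k_{b,m}^2+4t^2}\,\widehat W_{b,m}^{\,2},
\]
and let $K_*$ be the same sum with $|\widehat W_{b,m}|^2$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:asymp}
For large $t$ with $|\arg t|\le\pi/4$ there are continuous functions $K_b(t)$ such that
\[
 2t\,u_b(L_b;t^2)=\ue^{tL_b+K_b+O(\varepsilon)},\qquad M_{aa}(t^2)=-t\big(1+\mu_a+O(\varepsilon^2)\big),\qquad\mu_a=O(\varepsilon).
\]
The other entries of $M(t^2)$ are exponentially small. For real $t$, the sum $K=\sum_bK_b$ satisfies $K=K_0+O(\varepsilon^2K_*)$, and $K\ge0$ if the $W_b$ are real.
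\end{lemma}

Let $\Pi_n$ be the homogeneous part of $\Pi$ of degree $n$, and write $\mathbf 1=(1,\dots,1)$ and $\boldsymbol\mu=(\mu_a)$. Substituting in \eqref{eq:F},
\begin{equation}\label{eq:Fgeneral}
 F(t^2)=(-1)^nt^{n-B}\,\ue^{\cL t+K+O(\varepsilon)}\Big[\Pi_n\big(\mathbf1+\boldsymbol\mu+O(\varepsilon^2)\big)+O(1/|t|)\Big].
\end{equation}
The pair $(\A,\B)$ is admissible exactly when $\Pi_n(\mathbf1)\ne0$. In that case $c=(-1)^n\Pi_n(\mathbf1)$ and
\begin{equation}\label{eq:Fadm}
 F(t^2)=c\,t^{n-B}\exp\big(\cL t+R(t)\big),\qquad R=K+O(\varepsilon),
\end{equation}
with $R$ continuous. As this holds throughout the sector, only finitely many eigenvalues have $\re E_j\le0$. So Lemma \ref{lem:mellin} applies to every $\gamma$ with $F(\gamma)\ne0$. Finally, since $k^2/(k^2+4t^2)\le(k/2t)^{2\alpha}$,
\begin{equation}\label{eq:Kstar}
 K_*(t)=O(t^{1-2\alpha})\qquad\text{if all }W_b\in H^\alpha,\quad0<\alpha\le1.
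\end{equation}

\subsection{Singular part of the zeta function}
\begin{lemma}\label{lem:singular}
Let $(\A,\B)$ be admissible and $F(\gamma)\neq0$. Let $W_b\in H^\alpha\cap C^\beta$ be complex valued, with $0<\alpha,\beta\le1/2$, and put $\sigma=\max(-\beta/2,\,1/2-\alpha-\beta)$. Then \eqref{eq:weyl} is holomorphic for $\re s>1/2-\alpha$, and
\begin{equation}\label{eq:singular}
 \zeta(s,\gamma)=4^s\,s\tan(\pi s)\,Z(s)+\zeta_1(s),\qquad\tfrac12-\alpha<\re s<\tfrac12,
\end{equation}
where $\zeta_1$ is holomorphic for $\sigma<\re s<1/2$. If $\sigma<0$, then $\zeta_1(0)=(n-B)/2$ and $\exp(-\zeta_1'(0))=F(\gamma)/c$.
\end{lemma}

\begin{proof}
Here $\varepsilon=O(t^{-\beta})$. By \eqref{eq:Fadm} and \eqref{eq:Kstar}, $R=O(t^{1-2\alpha})$, which gives the first claim. Also $R-K_0=O(t^{2\sigma})$, so $\widetilde R-\widetilde K_0$ is holomorphic for $\re s>\sigma$. In the strip of \eqref{eq:singular}, termwise integration is justified by absolute convergence and gives
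\begin{equation}\label{eq:K0}
 \int_0^\infty K_0(t)\,t^{-2s-1}\ud t=\frac{4^s\pi}{2\cos\pi s}\,Z(s).
\end{equation}
The part of this integral over $(0,t_0)$ is holomorphic for $\re s<1/2$, because $K_0=O(t)$. Now insert these facts in \eqref{eq:mellin}, and note that $s\sin\pi s$ has a double zero at $0$.
\end{proof}

\section{Zeta-regularized spectral determinant}\label{sec:det}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Sobolev embedding gives $\varepsilon=O(t^{1/2-\alpha})$. By \eqref{eq:Fadm} and \eqref{eq:Kstar}, $R=O(t^{1/2-\alpha})$, so $\widetilde R$ is holomorphic for $\re s>1/4-\alpha/2$. The first term of \eqref{eq:mellin} then has a double zero at $0$, and \eqref{eq:main} follows.

To see that the half-plane is optimal, take one bond and $W=x^\delta$ with $\alpha-1/2<\delta<1$. Then $W\in H^\alpha$. Impose the Dirichlet condition at $L$. Changing the condition at $0$ from Dirichlet to Neumann multiplies $F$ by $M_{bb}$, and so changes $R$ by
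\[
 \log(-M_{bb}/t)=2\Gamma(1+\delta)(2t)^{-\delta}+O(t^{-2\delta}).
\]
By \eqref{eq:mellin}, the difference of the two zeta functions has a pole at $s=-\delta/2$. This point approaches $1/4-\alpha/2$ as $\delta\downarrow\alpha-1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) By \eqref{eq:DN} and Lemma \ref{lem:wire},
\[
 F_\Dir(t^2)F_\Neu(t^2)=\prod_b4\sinh^2(tL_b+\Lambda_b)=\exp\Big(2\cL t+2\sum_b\Lambda_b(t)+\varrho(t)\Big),
\]
with $\varrho$ exponentially small. Apply Lemma \ref{lem:landau}, with $\nu=0$ and $c_0=1$, to the disjoint union of a Dirichlet copy and a Neumann copy of the graph. This gives $S_\Dir S_\Neu=\ue^{-\kappa}F_\Dir F_\Neu$ with $\kappa\ge0$. If $\kappa=0$, every $\widetilde\Lambda_b$ converges at some $s<0$, and Lemma \ref{lem:wire} gives the stated regularity. The converse follows from Theorem \ref{thm:main}, since changing $W_b$ on a null set alters neither the two operators nor $T_{b,12}T_{b,21}$.

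(b) Now $\Pi_n(\mathbf1)=0$. So $\Pi_n(\mathbf1+\mathbf z)=Q(\mathbf z)+O(|\mathbf z|^{d+1})$, where $Q\not\equiv0$ is homogeneous of some degree $1\le d\le n$. Choose a real vector $\boldsymbol\theta$ with $Q(\boldsymbol\theta)\ne0$, and put $\delta=1/(2n)$. Take real $W_b$, smooth inside the bonds, with $W_a(x)=\theta_ax^\delta\log(1/x)$ for small $x$ at each end $a$. Their derivatives lie in $L^p$ for some $p>1$, so $W_b\in H^\alpha$ for some $\alpha>1/2$. Hence $K\to0$, while
\[
 \varepsilon=O(t^{-\delta}\log t),\qquad\mu_a=\big(\theta_a+o(1)\big)\,2\Gamma(1+\delta)(2t)^{-\delta}\log t.
\]
Since $d\delta<1$, formula \eqref{eq:Fgeneral} takes the form \eqref{eq:R} with $\nu=n-B-d\delta$ and $R=d\log\log t+o(1)$. Thus $\widetilde R$ is holomorphic for $\re s>0$, and $2s\widetilde R(s)\sim d\log(1/s)$ as $s\downarrow0$. By \eqref{eq:mellin},
\[
 \zeta(s,\gamma)=\nu/2+\big(d+o(1)\big)\,s\log(1/s),
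\]
which is impossible for a function meromorphic at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anomaly}]
(a) Apply Lemma \ref{lem:landau} to \eqref{eq:Fadm} with $\Lambda=K$. For real $W$ we have $K=(1+o(1))K_0$ and $K_0\ge0$. So $\widetilde K_0$ also converges for $s>0$, and $2s\widetilde K_0(s)\to\kappa$. All terms are nonnegative, so \eqref{eq:K0} holds for $0<s<1/2$. It gives $\kappa=\pi\lim_{s\downarrow0}sZ(s)$.

(b) Let $W_b\in C^\beta$ with $0<\beta\le1/2$. Let $s_*$ be the larger of $0$ and the abscissa of convergence of $Z$. Then $s_*\le1/2-\beta$, and $W_b\in H^\alpha$ for all $\alpha<1/2-s_*$. Take $\alpha$ so close to $1/2-s_*$ that $\sigma<s_*$ in Lemma \ref{lem:singular}. Then \eqref{eq:singular} continues $\zeta$ to $\re s>s_*$, and $\zeta_1$ is holomorphic at $s_*$.

If $s_*>0$, then $Z$ is singular at $s_*$ by Landau's theorem, and so is $\zeta$. If $s_*=0$, all the claims follow from $4^ss\tan\pi s=\pi s^2(1+s\log4+O(s^2))$.
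\end{proof}

\paragraph{Example 1: the endpoint $\alpha=1/2$.}
On $[0,\pi]$ let $W=\sum_jj^{-1}2^{-j/2}\cos(2^jx)$, where $j$ runs over the powers of two. This lacunary series lies in $H^{1/2}\cap C^{1/2}$, and $Z(s)=\frac\pi2\sum_jj^{-2}4^{-js}$. By Hadamard's gap theorem and \eqref{eq:singular}, the imaginary axis is a natural boundary of $\zeta$ for every admissible pair $(\A,\B)$.

\paragraph{Example 2: Brownian superpotential.}
Let each $W_b$ be a Brownian motion with variance $g$ per unit length, as for diffusion in a random force field \cite{BCGL}. Integration by parts gives $\widehat W_{b,m}=\sqrt g\,X_{b,m}/k_{b,m}$, where for each $b$ the $X_{b,m}$ are independent standard Gaussians. With $\zeta_R$ the Riemann zeta function,
\[
 Z(s)=g\,\zeta_R(1+2s)\sum_b\Big(\frac{L_b}\pi\Big)^{1+2s}+g\sum_{b,m}(X_{b,m}^2-1)\,k_{b,m}^{-1-2s}.
\]
For $s>-1/4$ the terms of the last series are centered and have summable variances. This Dirichlet series is therefore almost surely holomorphic for $\re s>-1/4$. Theorem \ref{thm:anomaly}(b) gives, almost surely and for all admissible conditions,
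\begin{equation}
 S(\gamma)=\ue^{-g\cL/2}\,\frac{F(\gamma)}c.
\end{equation}
The exponent is minus half the quadratic variation of $W$. On a single interval,
\[
 S_\Dir(0)=2\,\ue^{-gL/2}\,\ue^{W(0)+W(L)}\int_0^L\ue^{-2W(x)}\ud x,
\]
which differs from the supersymmetric formula of \cite{HKT} by the factor $\ue^{-gL/2}$.

\paragraph{Example 3: the assumptions of Theorem \ref{thm:sharp}(a).}
None of the three assumptions can be dropped. In each case below $W\notin H^{1/2}$ almost surely, yet Lemma \ref{lem:singular} applies with $\sigma<0$ and gives $S=F/c$ for all admissible conditions. The signs $\pm$ are independent and uniform, and H\"older continuity follows from Khintchine's inequality and Kolmogorov's criterion.
\begin{itemize}
\item \emph{Reality of $W$.} For a standard complex Brownian motion, $\widehat W_m^{\,2}$ has mean zero. As in Example 2, $Z$ is holomorphic for $\re s>-1/4$.
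\item \emph{Regularity of $\zeta$.} On $[0,\pi]$ take $\widehat W_m=\pm m^{-5/6}$. Then $W\in H^\alpha\cap C^\beta$ for all $\alpha,\beta<1/3$, and $Z(s)=\zeta_R(2s+2/3)$. So \eqref{eq:main} holds, but $\zeta$ has an additional pole at $s=1/6$.
\item \emph{The value at zero.} On $[0,\pi]$ take $\widehat W_m=\pm m^{-1}\sqrt{\log m}$, so that any $\alpha,\beta<1/2$ are allowed, and rescale the interval to length $\pi/2$. Then $4^sZ(s)=-\zeta_R'(1+2s)=1/(4s^2)+O(1)$. So $\zeta$ is regular, but $\zeta(0,\gamma)$ is increased by $\pi/4$.
\end{itemize}

\paragraph{Comparison with the formula of \cite{HKT}.}
In the notation of that article $2u_b=-2/f_b'(L_b;\gamma)$, and the factor $\gamma^{-P}$ appearing there corresponds to leaving $P$ zero modes out of $\zeta$. By \eqref{eq:Fadm}, its constants are $c_N=c$ and $2B-N=\rk\B$. Hence no potential can cancel the leading coefficient, in agreement with \cite{LT} in the smooth case. Two situations are not evaluated here. For discontinuous $W$ we have only Theorem \ref{thm:sharp}(a). For $\Pi\equiv0$ the constant $c$ is undefined, so \eqref{eq:main} has no meaning.

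\appendix
\section*{Appendix. Large $t$ asymptotics on a bond}
We prove Lemma \ref{lem:asymp}, omitting the index $b$. Throughout, $|t|$ is large and $\re t\ge|t|/\sqrt2$. Put
\[
 \eta(x)=2t\int_0^\infty\ue^{-2th}\big(W(x)-W(x-h)\big)\ud h.
\]
Then $W-\eta$ is continuously differentiable and $(W-\eta)'=2t\eta$, which is the linearization of \eqref{eq:riccati}. From $\omega(h)\le(1+|t|h)\,\omega(1/|t|)$ we get $\|\eta\|_\infty\le3\varepsilon$. Also $\mu_{\bar b}=-2\eta(L)$.

\paragraph{Solution of the Riccati equation.}
Consider
\[
 \xi(x)=\eta(x)-t\int_0^x\ue^{-2t(x-x')}\big(\sinh2\xi-2\xi\big)(x')\,\ud x'.
\]
The convolution kernel has $L^1$ norm less than $1$. On $|\xi|\le4\varepsilon$, the function $\sinh2\xi-2\xi$ has Lipschitz constant $O(\varepsilon^2)$ and vanishes at $0$. The right side is therefore a contraction of the ball of radius $4\varepsilon$ in $C[0,L]$. The fixed point $\xi$ depends continuously on $t$, and it is real when $t$ and $W$ are real. By Young's inequality,
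\begin{equation}\label{eq:xi}
 \|\xi-\eta\|_p=O(\varepsilon^2)\,\|\eta\|_p,\qquad p=2,\infty.
\end{equation}
The function $w=W-\xi=(W-\eta)+(\eta-\xi)$ satisfies
\[
 w'=2t\eta-2t(\eta-\xi)+t(\sinh2\xi-2\xi)=t\sinh2\xi.
\]
So \eqref{eq:psi} provides a solution $\psi$ without zeros. We set $K=2t\int_0^L\sinh^2\xi$, so that $\phi(L)=tL+K$. It is nonnegative when $t$ and $W$ are real.

\paragraph{Boundary data.}
Reduction of order gives
\[
 u(x)=\psi(0)\psi(x)I(x),\qquad u^{[1]}(x)=\psi(0)\Big(\psi^{[1]}(x)I(x)+\frac1{\psi(x)}\Big),\qquad I(x)=\int_0^x\psi^{-2}.
\]
Since $\phi'=t(1+O(\varepsilon^2))$, we have $\re\phi(x)\ge|t|x/2$. Therefore
\[
 2tI(L)=\int_0^L\big(1+O(\varepsilon)\big)\,2\phi'\ue^{-2\phi}\,\ud x=1+O(\varepsilon),
\]
and $2t\,u(L)=\exp(tL+K+O(\varepsilon))$. In particular, the off-diagonal entries $1/u(L)$ in \eqref{eq:M} are exponentially small. By \eqref{eq:xi},
\[
 M_{\bar b\bar b}=-\frac{u^{[1]}(L)}{u(L)}=-t\ue^{-2\xi(L)}-\frac1{\psi(L)^2I(L)}=-t\big(1-2\eta(L)+O(\varepsilon^2)\big).
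\]
Reversing the bond gives the formula for $M_{bb}$.

\paragraph{The quadratic term.}
Let $t$ be real. By \eqref{eq:xi}, $K=2t\int_0^L\eta^2+O(\varepsilon^2t\|\eta\|_2^2)$. Inserting the cosine series of $W$ in the definition of $\eta$ gives
\[
 \eta=\chi'-2t\chi,\qquad\chi(x)=\sqrt{\frac2L}\sum_{m=1}^\infty\frac{k_m\widehat W_m}{k_m^2+4t^2}\sin k_mx.
\]
As $\chi$ vanishes at both ends, the cross terms integrate to zero. Parseval's identity then gives
\[
 \int_0^L\eta^2\,\ud x=\sum_m\frac{k_m^2\,\widehat W_m^{\,2}}{k_m^2+4t^2},\qquad\|\eta\|_2^2=\sum_m\frac{k_m^2\,|\widehat W_m|^2}{k_m^2+4t^2}.
\]
Summing over the bonds yields $K=K_0+O(\varepsilon^2K_*)$, which completes the proof.

\end{document}
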